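\documentclass[10pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\setminus}
\newcommand{\e}{\epsilon}
\newcommand{\di}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rmax}{\operatorname{rmax}}

\begin{document}
\title[Isotopies of Stein spaces]
{Isotopies of Stein spaces \\ and extensions of holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E10, 32E30, 32H02, 32Q28, 32Q56, 32S60}
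\keywords{Stein spaces, Stein homotopies, holomorphic mappings, soft Oka principle}

\begin{abstract}
Let $A$ be a closed complex subvariety of a reduced Stein space $X$, and let
$f\colon X\to Y$ be a continuous map to a complex manifold which is
holomorphic on $A$. We find a Stein Runge domain $\Omega\supset A$, isotopic
to $X$ by an isotopy fixed near $A$, and a holomorphic map $\Omega\to Y$ which
extends $f|_A$ and approximates $f$ in the fine topology. The isotopy is smooth
along the strata of a given Whitney stratification. If $X$ is a manifold then
$f$ can be made holomorphic by a Stein homotopy fixed near $A$. In particular,
the $\cC^\infty$ structure need not be changed when $\dim_\C X=2$.
\end{abstract}
\maketitle

\section{Introduction}
Cartan's extension theorem says that functions holomorphic on a closed
subvariety $A$ of a Stein space $X$ are restrictions of functions holomorphic
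on $X$. For maps to a complex manifold $Y$, the corresponding statement (in the
absence of topological obstructions) characterizes Oka manifolds \cite{Fbook}.
Forstneri\v c and Slapar \cite{FS2} showed that no condition on $Y$ is needed
if $X$ is a manifold of dimension $\ne 2$ whose complex structure may be
deformed away from $A$. On Stein surfaces they also changed the smooth
structure of $X\bs A$. In this paper we remove the restriction on the
dimension, and we allow $X$ to have arbitrary singularities. Our two main
statements are special cases of theorem \ref{Tgeneral} in \S 4.

\begin{theorem}
\label{Tmain1}
Let $(X,J)$ be a Stein manifold of any dimension and let $A\subset X$ be a
closed complex subvariety. If $f\colon X\to Y$ is a continuous map to a complex
manifold and $f|_A$ is holomorphic, there are a Stein homotopy $J_t$ on the
smooth manifold $X$ and a homotopy $f_t\colon X\to Y$ $(t\in[0,1])$ such that
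\begin{itemize}
\item[(i)] $J_0=J$, and all $J_t$ agree with $J$ on one neighborhood of $A$;
\item[(ii)] $f_0=f$, $f_t|_A=f|_A$ for all $t$, and $f_1$ is $J_1$-holomorphic.
\end{itemize}
\end{theorem}

By a {\em Stein homotopy} we mean a smooth family of complex structures $J_t$
admitting a smooth family of strongly $J_t$-plurisubharmonic exhaustion
functions $\phi_t$ and smooth functions
$\gamma_1(t)<\gamma_2(t)<\cdots\to+\infty$ such that each $\gamma_j(t)$ is a
regular value of $\phi_t$. Thus every $J_t$ is Stein, and no critical points
escape to infinity. Up to a generic perturbation of $\phi_t$, this is a simple
Stein homotopy in the sense of \cite{CE}.

Theorem 1.1 in \cite{FS2} assumes $\dim_\C X\ne2$ and asserts a homotopy of
integrable structures ending at a Stein structure. Its absolute version
($A=\emptyset$), known as the soft Oka principle, was proved in \cite{FS1} and
extended to 1-convex manifolds in \cite{PS}. For $A=\emptyset$, Cieliebak and
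Eliashberg showed that the smooth structure of a Stein surface can be kept and
that the intermediate structures can be chosen Stein
\cite[Theorem 8.43 and Remark 8.44]{CE} (see also \cite[\S 5]{Fsurvey}).
That case of theorem \ref{Tmain1} is therefore essentially theirs. We add the
interpolation on an arbitrary subvariety, with the deformation fixed near it.

On a singular space we deform the domain instead of the structure. Fix a
Whitney stratification of $X$. A {\em stratified isotopy} is a continuous
family of open embeddings $h_t\colon X\to X$, with $h_0=id_X$, which restricts
on each stratum to a smooth isotopy of open embeddings of that stratum into
itself. For a manifold with the trivial stratification this is a smooth
isotopy. Throughout, $d_Y$ is the distance function of a complete Riemannian
metric on $Y$.

\begin{theorem}
\label{Tmain2}
Let $X$ be a reduced Stein space with a Whitney stratification and let
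$A\subset X$ be a closed complex subvariety. Let $f\colon X\to Y$ be a
continuous map to a complex manifold such that $f|_A$ is holomorphic, and let
$\e$ be a positive continuous function on $X$. There exist a Stein Runge domain
$\Omega\subset X$ containing $A$, a homeomorphism $h\colon X\to\Omega$, and a
holomorphic map $\wt f\colon\Omega\to Y$ such that
\begin{itemize}
\item[(i)] $h$ is joined to $id_X$ by a stratified isotopy fixed on a
neighborhood of $A$;
\item[(ii)] $\wt f|_A=f|_A$, and $d_Y(\wt f(x),f(x))<\e(x)$ for all $x\in\Omega$;
\item[(iii)] $\wt f\circ h$ is homotopic to $f$ relative to $A$.
\end{itemize}
\end{theorem}

We know of no earlier result of this kind for singular $X$, even with
$A=\emptyset$. No bound on the dimension or the embedding dimension of $X$ is
assumed. Examples in \S 5 show that $Y$ cannot be allowed to have singularities,
and that $h$ cannot in general be a $\cC^1$ diffeomorphism across the
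singularities of $X$.

\begin{remark}
Theorem \ref{Tgeneral} also covers holomorphically convex compact sets on which
$f$ is already holomorphic, and compact families of maps. One domain $\Omega$
serves the whole family, and a closed subfamily of maps holomorphic on $X$ can
be kept fixed.
\end{remark}

Following \cite[Chapter 8]{CE}, we shrink sublevel sets onto the stable discs
of a plurisubharmonic function without creating critical points. We do this by
an explicit formula (lemma \ref{Ldisc}), in place of Eliashberg's handles
\cite{E}. On a singular space we treat the strata in the order of increasing
dimension, and we allow new critical points on the strata not yet treated.
(Morse theory on singular Stein spaces goes back to Hamm \cite{Ha} and to
Goresky and MacPherson \cite{GM}.) The main difficulty is that a stable disc
may run into a lower stratum; lemma \ref{Lavoid} prevents this. The inductive
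step is carried out in \S 3 and the theorems are proved in \S 4.

\section{Stable discs and approximation}
Complex spaces are reduced and second countable. Plurisubharmonic functions are
smooth; on a complex space, a strongly plurisubharmonic function is locally the
restriction of one from an ambient manifold. Recall that the sets
$\{\rho\le c\}$, for $\rho$ a plurisubharmonic exhaustion function of a Stein
space, are holomorphically convex. For a $(1,0)$-vector $v$ we write
$u_v=\di u(v)$, $u_{\bar v}=\bar\di u(\bar v)$ and
$\cL_u(v)=\di\bar\di u(v,\bar v)$.

We fix a smooth convex function $\kappa\colon\R\to\R$ with $\kappa(t)=0$ for
$t\le1$ and $\kappa(t)=t-2$ for $t\ge3$; thus $0\le\kappa'\le1$. The regularized
maximum $\rmax(s,t)=s+\kappa(t-s+2)$ preserves strong plurisubharmonicity and
equals $\max(s,t)$ when $|s-t|\ge1$.

In this section $M$ is a Stein manifold, $\rho$ is a strongly plurisubharmonic
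exhaustion function on $M$, and $|v|^2=\cL_\rho(v)$. Let $\Sigma\subset M$ be a
locally closed complex submanifold. The gradient of $\rho|_\Sigma$ is taken in
the K\"ahler metric with potential $\rho|_\Sigma$. A nondegenerate critical
point $o$ of $\rho|_\Sigma$, with $\rho(o)>a$, {\em has a stable disc at the
level $a$} if every nonconstant gradient trajectory converging to $o$, followed
backwards, reaches $\{\rho=a\}$ within $\Sigma$. The part $\Delta$ of the stable
manifold of $o$ lying in $\{\rho\ge a\}$ is then a compact embedded disc with
$b\Delta\subset\{\rho=a\}$. (It is a point if the index is zero.)

\begin{lemma}
\label{Ldisc}
Let $\Delta$ be the stable disc of $o$ at the level $a$, and let $U\subset M$
be a neighborhood of $\Delta$. Then $\Delta$ is totally real, and for all large
$\lambda$ there are strongly plurisubharmonic exhaustion functions
$\rho_\lambda\ge\rho$ on $M$ satisfying the following:
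\begin{itemize}
\item[(i)] $\rho_\lambda=\rho$ on $\{\rho\le a\}$ and near $\Delta$, and
$\rho_\lambda=\chi_\lambda\circ\rho$ off a compact subset of $U$, where
$\chi_\lambda(t)=t+\kappa(e^{\lambda(t-a)})$;
\item[(ii)] as $\lambda\to\infty$, $\rho_\lambda$ increases to $+\infty$ at
every point outside $\{\rho\le a\}\cup\Delta$;
\item[(iii)] $\rho_\lambda|_\Sigma$ has the same critical points as
$\rho|_\Sigma$, and near each of them $\rho_\lambda$ equals $\rho$ or
$\chi_\lambda\circ\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Shrink $U$ so that $\Sigma\cap U$ is closed in $U$ and contains no critical
point other than $o$. The gradient is the Liouville field of $d^c\rho|_\Sigma$,
so its flow $\varphi_t$ satisfies $\varphi_t^*d^c\rho=e^td^c\rho$ on $\Sigma$.
As $t\to+\infty$, the flow contracts tangent vectors of the stable manifold.
Hence $d^c\rho$ vanishes on these vectors, and so does $dd^c\rho$. In
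particular $T\Delta\perp JT\Delta$, and $\Delta$ is totally real. Let $\Delta^+$
be a slightly larger disc in the stable manifold.

{\em Step 1: an almost holomorphic minorant of $\rho$.}
Let $\nu$ be the orthogonal complement of $T\Delta^+\oplus JT\Delta^+$ in $TM$.
There are smooth coordinates $(z,\zeta)\in\C^k\times\C^{\dim M-k}$ near
$\Delta$, with $z=x+iy$, which are $\bar\di$-flat to infinite order along
$\Delta^+=\{y=0,\ \zeta=0\}$, such that $\nu=\ker dz$ along $\Delta^+$ and
$\Sigma$ is defined by the vanishing of some of the $\zeta_l$. To obtain them,
choose a frame of $\nu$ whose first vectors span $\nu\cap T\Sigma$. Thicken
$\Delta^+$ along this frame to a maximal totally real submanifold, first in
$\Sigma$ and then in $M$, and extend the parametrization almost holomorphically
in the same order (see \cite[Lemma 4.3]{HW}).

Put $r=|y|+|\zeta|$ and $\psi(x)=\rho(x,0)$, and expand $\rho$ in $(y,\zeta)$.
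There is no term linear in $y$, since $d^c\rho$ vanishes on $T\Delta^+$.
Let $\Re\,\ell_x(\zeta)$ and $\Re B_x(\zeta)$ be the pluriharmonic terms of
degrees one and two in $\zeta$. The form $\ell_x$ vanishes on
$\nu\cap T\Sigma$, because the gradient of $\rho|_\Sigma$ is tangent to
$\Delta^+$. Extend $\psi$ and the coefficients of $\ell_x,B_x$ almost
holomorphically from $x$ to $z$, and set
$$
 w=\psi(z)+\ell_z(\zeta)+B_z(\zeta),\qquad \xi=\rho-w,\qquad
 q=\Re\xi,\qquad \mu=\Im w .
$$
Then $\bar\di w$ is flat along $\Delta^+$, and
$q=N_x(y)+H_x(\zeta)+\Re\sum c_{jl}(x)y_j\zeta_l+O(r^3)$, with $N_x$ quadratic
and $H_x$ Hermitian. Along $\Delta^+$ we have $\cL_q=\cL_\rho$. This form is
positive, and the $z$-plane is orthogonal to the $\zeta$-plane. Hence
$c_{jl}=0$ and
\begin{equation}
\label{q}
 q=N_x(y)+H_x(\zeta)+O(r^3),\qquad N_x>0,\quad H_x>0 .
\end{equation}
In particular $|\xi|\ge q\ge c_0r^2$ near $\Delta$ for some $c_0>0$.
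On $\Sigma$ we also have, with $N'_x$ quadratic,
\begin{equation}
\label{onSigma}
\begin{aligned}
 \mu&=y\cdot\nabla\psi(x)+\Im B_x(\zeta)+O(r^3),\\
 \rho&=\psi(x)+N'_x(y)+H_x(\zeta)+\Re B_x(\zeta)+O(r^3).
\end{aligned}
\end{equation}
Choose a smooth function $\Theta\colon M\to[0,1]$ which equals
$|\xi|^2=q^2+\mu^2$ near $\Delta$, equals $1$ off a compact subset of $U$, and
is positive on $\{\rho\ge a\}\bs\Delta$. Set
\begin{equation}
\label{formula}
 F=\Theta\,e^{\lambda(\rho-a)},\qquad \rho_\lambda=\rho+\kappa(F).
\end{equation}
Properties (i) and (ii) are clear. It remains to consider points of the set
$E=\{\rho\ge a\}\cap\operatorname{supp}(1-\Theta)$.

{\em Step 2: plurisubharmonicity.} Near $\Delta$, differentiation gives
\begin{align*}
 e^{-\lambda(\rho-a)}\cL_F(v)
 ={}&|\xi_v+\lambda\xi\rho_v|^2+|\xi_{\bar v}|^2
 +2\lambda\Re(\bar\xi\,\xi_{\bar v}\,\rho_v)\\
 &+2\Re\bigl(\bar\xi\,\cL_\xi(v)\bigr)+\lambda|\xi|^2|v|^2 .
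\end{align*}
We have $\xi_{\bar v}=\overline{\rho_v}+O(r^3|v|)$ and
$\cL_\xi(v)=|v|^2+O(r^3|v|^2)$. For $\lambda\ge1$ the right hand side is
therefore at least
$$
 2q\bigl(\lambda|\rho_v|^2+|v|^2\bigr)+\lambda|\xi|\bigl(|\xi|-Cr^3\bigr)|v|^2 ,
$$
with $C$ independent of $\lambda$. By (\ref{q}) this is nonnegative on a fixed
neighborhood of $\Delta$. On the rest of $E$ the function $\Theta$ is bounded
away from zero, so $\log F=\log\Theta+\lambda(\rho-a)$ is plurisubharmonic
there for large $\lambda$. Thus $\rho_\lambda$ is strongly plurisubharmonic.

{\em Step 3: critical points.} It suffices to find, for large $\lambda$ and at
every point of $(E\cap\Sigma)\bs\Delta$, a real tangent vector $V$ to $\Sigma$
such that $V\rho>0$ and $V\Theta+\lambda\Theta\,V\rho\ge0$. Indeed, we then have
$VF\ge0$ and $V\rho_\lambda>0$.

Near $o$ we take
$V=2\sum y_j\di_{y_j}+\sum(\zeta_l\di_{\zeta_l}+\bar\zeta_l\di_{\bar\zeta_l})$.
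The Hessian of $\rho|_\Sigma$ at $o$ is positive definite on the orthogonal
complement of $T_o\Delta$, which is the $(y,\zeta)$-plane of $\Sigma$.
By (\ref{q}) and (\ref{onSigma}), on $\Sigma$ near $o$ we get
$V\rho\ge c_1r^2$, $Vq\ge c_1r^2$ and $V\mu=2\mu+O(r^3)$, with $c_1>0$. Hence
$$
 V\Theta\ge 2c_0c_1r^4+4\mu^2-C|\mu|r^3\ge 2c_0c_1r^4-C^2r^6\ge0
$$
for small $r$.

Near a point of $\Delta\bs\{o\}$ let $V_0=\nabla\psi\cdot\di_x$ and
$V_1=\nabla\psi\cdot\di_y$. On $\Delta^+$ we have $V_0\mu=0$ and
$V_1\mu=V_0\rho=|\nabla\psi|^2>0$. The field $V=V_0-(V_0\mu/V_1\mu)V_1$ is
tangent to $\Sigma$ and to $\Delta^+$, and it satisfies $V\mu=0$ and $V\rho>0$.
Since $q$ vanishes to second order along $\Delta^+$, we have $Vq=O(r^2)=O(q)$,
whence $|V\Theta|=2q|Vq|\le C\Theta$. So $V$ works for large $\lambda$.

Finitely many of these neighborhoods cover $\Delta$. On the rest of the compact
set $E\cap\Sigma$, both $\Theta$ and the gradient of $\rho|_\Sigma$ are bounded
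away from zero, and we take this gradient for $V$.
\end{proof}

Our stratifications are complex analytic and locally finite, with connected
strata. A point of a stratified space is {\em critical} for a smooth function
if it is critical for the restriction to its stratum. By Whitney's condition
(a) the critical set is closed. By Sard's theorem, the critical values of an
exhaustion function form a closed set of measure zero.

Let $X\subset M$ be a closed subvariety with a Whitney stratification, and let
$g\in\cO(M)$. Assume that $X'=X\cap\{g=0\}$ is a union of strata and that
$\Sigma=X\bs X'$ is a manifold whose components are strata. We need two known
facts.
\begin{itemize}
\item[(T)] {\em Thom's condition} \cite{BMM,Pa}. If $x_n\in\Sigma$ tend to
$x\in X'$ and the spaces $\ker d(g|_\Sigma)(x_n)$ converge, then their limit
contains the tangent space at $x$ to the stratum of $x$.
\item[(L)] {\em \L ojasiewicz's inequality.} For every compact set in $X'$
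there is an $\alpha\in(0,\frac12)$ such that
$|\di(g|_\Sigma)|\ge|g|^{1-2\alpha}$ at all points of $\Sigma$ near this set.
\end{itemize}
Here (L) follows from the classical gradient inequality for $g\circ\pi$, where
$\pi$ is a resolution of singularities of $\overline\Sigma$, because $d\pi$ is
bounded on compact sets.

In the next lemma we blow up the metric along $\{g=0\}$ by adding a function of
$|g|$. A device of this kind appears in Grauert's construction of complete
K\"ahler metrics \cite{Gr}.

\begin{lemma}
\label{Lavoid}
In this situation let $a<a'<c$. Assume that $\rho$ has exactly $k\ge1$ critical
points in $X\cap\{a\le\rho\le c\}$, and that they are nondegenerate critical
points of $\rho|_\Sigma$ lying in $\{a'<\rho<c\}$. Then there are a number
$\wt a\in(a,a')$ and a strongly plurisubharmonic function $\wt\rho\ge\rho$ on
$M$ such that
\begin{itemize}
\item[(i)] $\wt\rho-\rho$ has compact support in $\{a<\rho<c\}\bs X'$;
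\item[(ii)] $\wt\rho$ has exactly $k$ critical points in
$X\cap\{a\le\wt\rho\le c\}$, and they are nondegenerate critical points of
$\wt\rho|_\Sigma$ lying in $\{a'<\wt\rho<c\}$;
\item[(iii)] one of them has a stable disc in $\Sigma$ at the level $\wt a$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\rho$ has no critical points on $X'\cap\{a\le\rho\le c\}$, (T) and (L)
give $\alpha,\eta>0$ such that
\begin{equation}
\label{near}
 \bigl|\di\rho|_{T\Sigma\cap\ker dg}\bigr|\ge\eta,\qquad
 |\di(g|_\Sigma)|\ge|g|^{1-2\alpha}
\end{equation}
on the set $D=\Sigma\cap\{a\le\rho\le c,\ |g|\le\eta\}$. Choose
$a<a_1<a_2<a'$, and $c_1<c$ larger than the $k$ critical values. Let
$\beta=\beta_0(\rho)^2$, where $\beta_0$ is smooth, supported in $(a,c)$ and
equal to $1$ on $[a_1,c_1]$. For $\delta,\e>0$ set
$$
 u=\beta|g|^{2\alpha},\qquad \rho^*=\rho+\e u,\qquad
 \wt\rho=\rho+\e\delta\,\kappa(u/\delta).
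$$
The function $\wt\rho$ is smooth on $M$ and satisfies (i), and
$\wt\rho=\rho^*-2\e\delta$ where $u\ge3\delta$.

Off $\{g=0\}$ let $G$ be a local branch of $g^\alpha$. Then
$$
 \cL_u(v)=\beta|G_v|^2+2\Re(\beta_v\,G\,\overline{G_v})+|G|^2\cL_\beta(v)\ge-C|v|^2,
$$
because $|\beta_v|^2\le C\beta|v|^2$. As $0\le\kappa'\le1$ and $\kappa''\ge0$,
the functions $\wt\rho$ and $\rho^*|_\Sigma$ are strongly plurisubharmonic for
small $\e$, uniformly in $\delta$.

On $D$, the restrictions of $d\wt\rho$ and $d\rho^*$ to $\ker dg$ are
$1+O(\e)$ times that of $d\rho$. So by (\ref{near}) neither function has
critical points on $D$. On the compact set
$\Sigma\cap\{a\le\rho\le c,\ |g|\ge\eta\}$ both are $\cC^1$-close to $\rho$.
For small $\delta$ they differ by a constant near the critical points of
$\rho$, and there they are $\cC^2$-close to $\rho$. Hence, if $\e$ is small,
(ii) holds for $\rho^*|_\Sigma$ and for $\wt\rho$ with any small $\delta$.

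Let $o$ be one of the $k$ critical points of $\rho^*|_\Sigma$ with the smallest
value. We fix $\e$ so small that, in addition, $\beta=1$ near
$\{a_2\le\rho^*\le\rho^*(o)\}$. We claim that $o$ has a stable disc for
$\rho^*$ at the level $a_2$.

Work at a point of $D$ near which $\beta=1$, so that $\rho^*=\rho+\e|G|^2$.
Let $\langle\cdot,\cdot\rangle$ be the Hermitian metric $\cL_\rho$ on $\Sigma$.
Up to a positive constant, the $(1,0)$-part $Z$ of the gradient of
$\rho^*|_\Sigma$ is determined by
$$
 \langle v,Z\rangle+\e\,G_v\overline{G_Z}=\rho_v+\e\,G_v\overline G,
 \qquad v\in T^{1,0}\Sigma .
$$
Define $v_0$ by $G_v=\langle v,v_0\rangle$. Taking $v=v_0$ we obtain
$$
 \overline{G_Z}\,(1+\e|v_0|^2)=\rho_{v_0}+\e|v_0|^2\,\overline G .
$$
By (\ref{near}) we have
$|v_0|\,|G|=\alpha|g|^{2\alpha-1}|\di(g|_\Sigma)|\ge\alpha$. Therefore
$$
 \alpha\,|g_Z/g|=|G_Z/G|\le1+\frac{|\di\rho|}{\e\alpha}\le C .
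$$
On the other hand, $\rho^*_Z$ is the squared norm of $\di(\rho^*|_\Sigma)$ in
the metric $\cL_{\rho^*}$. On $\ker dg$ this form agrees with $\di\rho$ and this
metric agrees with $\cL_\rho$, so $\rho^*_Z\ge\eta^2$ by (\ref{near}).

It follows that $\bigl|d\log|g|\bigr|\le C'|d\rho^*|$ along a gradient
trajectory, as long as $|g|\le\eta$ and $a_2\le\rho^*\le\rho^*(o)$. Since
$|g(o)|>\eta$, every trajectory descending from $o$ satisfies
$|g|\ge\eta\,e^{-C'(c-a)}$ while $\rho^*\ge a_2$. Thus it stays in a compact
subset of $\Sigma$. There are no critical values in $[a_2,\rho^*(o))$, so the
trajectory reaches the level $a_2$. This proves the claim.

The resulting disc is compact and $u>0$ on it. For small $\delta$ we therefore
have $\wt\rho=\rho^*-2\e\delta$ near the disc, and (iii) holds with
$\wt a=a_2-2\e\delta$.
\end{proof}

We now turn to the maps. Fix compact Hausdorff spaces $Q\subset P$, a complex
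manifold $Y$, and a closed subvariety $A$ of a Stein space $X$. A {\em family}
is a continuous map $f\colon P\times X\to Y$ such that $f_p=f(p,\cdot)$ is
holomorphic on $A$ for all $p\in P$ and is holomorphic on $X$ for $p\in Q$.
It is {\em holomorphic near} a set $W$ if all $f_p$ are holomorphic on one
neighborhood of $W$. Given a continuous function $\e>0$ on $X$, an
{\em $\e$-deformation of $f$ over $W$} is a homotopy of families $f^t$
$(t\in[0,1])$, with $f^0=f$, such that
\begin{itemize}
\item the homotopy is fixed on $(P\times A)\cup(Q\times X)$;
\item all $f^t_p$ are holomorphic on one neighborhood of $W$;
\item $d_Y(f^t_p(x),f_p(x))<\e(x)$ for all $t,p,x$.
\end{itemize}

The following lemma is a variant of \cite[Theorem 3.2]{Fsub}, proved by the
standard method of Stein neighborhoods of graphs. We use two results.
\begin{itemize}
\item[(HW)] \cite[Theorem 4.1]{HW}. If $W\subset S$ are compact polynomially
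convex sets in $\C^N$ and $S\bs W$ is a smooth totally real submanifold, then
every continuous function on $S$ which agrees near $W$ with a holomorphic
function is a uniform limit of polynomials.
\item[(P)] \cite[Theorem 3.1]{Po}. If $S\subset\C^N$ is a Stein compact and a
continuous map $S\to Y$ is locally a uniform limit of holomorphic maps, then its
graph has a Stein neighborhood in $\C^N\times Y$.
\end{itemize}

\begin{lemma}
\label{Lapprox}
Let $A\subset X$ be closed subvarieties of $M$, and let $W\subset S$ be compact
$\cO(M)$-convex subsets of $X$. Assume that either
\begin{itemize}
\item[(a)] $S\bs W\subset A$, or
\item[(b)] $S\bs W$ is a smooth totally real submanifold of $M$ whose closure
misses $A$.
\end{itemize}
Then every family which is holomorphic near $W$ admits, for every $\e$, an
$\e$-deformation over $W$, fixed off a compact subset of $X$, to a family which
is holomorphic near $S$.
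\end{lemma}

\begin{proof}
Embed $M$ properly in $\C^N$; then $W$ and $S$ are polynomially convex.

{\em Step 1: one function.} Let $G$ be continuous near $S$ in $X$, holomorphic
near $W$, and zero on $A$. We show that $G$ is a uniform limit on $S$ of
functions in $\cO(X)$ vanishing on $A$. By Cartan's theorems there are
$e_1,\dots,e_l\in\cO(X)$ which vanish on $A$ and generate its ideal near $S$,
and $G=\sum e_jG_j$ near $W$, with $G_j$ holomorphic near $W$ in $\C^N$.
In case (a) we approximate each $G_j$ on $W$ by a polynomial; the error in
$\sum e_jG_j$ vanishes on $A$. In case (b) we replace $G_j$ on $S$ by
$$
 \theta G_j+(1-\theta)\,G\,\bar e_j\Big/\sum\nolimits_i|e_i|^2,
$$
where $\theta$ is a cut-off function equal to $1$ near $W$. Now
$G=\sum e_jG_j$ on all of $S$, and we apply (HW) to each $G_j$.

{\em Step 2: families of functions.} Let $O\subset X$ be a Stein neighborhood
of $S$, and let $F$ be a family on $O$ with values in $\C^m$ which is holomorphic
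near $W$. The restriction $\cO(O)^m\to\cO(A\cap O)^m$ is a surjection of
Fr\'echet spaces. Michael's selection theorem \cite{Mi} gives maps
$H_p\in\cO(O)^m$, continuous in $p$, with $H_p=F_p$ on $A\cap O$ for all $p$ and
$H_p=F_p$ on $O$ for $p\in Q$. For each $p$, apply step 1 to $F_p-H_p$ to get an
approximant $G^p$, taking $G^p=0$ for $p\in Q$. It also approximates
$F_{p'}-H_{p'}$ on $S$ for $p'$ in a neighborhood of $p$, which we choose
disjoint from $Q$ if $p\notin Q$. Patch finitely many $G^p$ by a partition of
unity on $P$ and add $H$. This gives a family $F'$, holomorphic on $O$, which
is close to $F$ on $P\times S$ and equals $F$ on
$(P\times(A\cap O))\cup(Q\times O)$.

{\em Step 3: maps to $Y$.} Each $f_p|_S$ is locally a uniform limit of
holomorphic maps. Near points of $W$, and in case (a), it even has local
holomorphic extensions to $\C^N$; otherwise we use (HW) in a chart of $Y$.
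By (P) its graph has a Stein neighborhood $\mathcal U\subset\C^N\times Y$.
Choose a proper holomorphic embedding $\iota\colon\mathcal U\to\C^m$. The
Docquier--Grauert theorem gives a holomorphic map $R$, from a neighborhood of
$\iota(\mathcal U)$ to $Y$, with $R(\iota(x,y))=y$.

By compactness there are finitely many compact sets $P_i\subset P$ whose
interiors cover $P$, Stein neighborhoods $O_i\Subset X$ of $S$, and triples
$(\mathcal U_i,\iota_i,R_i)$ as above, such that $\mathcal U_i$ contains the
graph of $f_p|_{\overline O_i}$ for all $p\in P_i$. This persists for families
close to $f$. Choose continuous functions $\omega_i\colon P\to[0,1]$, supported
in the interior of $P_i$, such that the sets $\{\omega_i=1\}$ cover $P$.

We deform the family once for each $i$. For the current family $f$ set
$F_p(x)=\iota_i(x,f_p(x))$, and let $F'$ be given by step 2 for the pair
$(P_i,Q\cap P_i)$. Let $\theta$ equal $1$ near $S$ and have compact support in a
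neighborhood of $S$ on which $F'-F$ is small. Put
$$
 f^t_p(x)=R_i\Bigl(F_p(x)+t\,\omega_i(p)\,\theta(x)\bigl(F'_p(x)-F_p(x)\bigr)\Bigr),
$$
and $f^t_p(x)=f_p(x)$ off the support of $\omega_i\theta$. This is an
arbitrarily small deformation over $W$. The maps $f^1_p$ are holomorphic on a
common neighborhood of $S$ for $p\in\{\omega_i=1\}$, and also for all parameters
treated earlier. The concatenation of these deformations proves the lemma.
\end{proof}

\section{The main lemma}
Theorems \ref{Tmain1} and \ref{Tmain2} will be obtained by iterating the
following statement.

\begin{lemma}
\label{Mainlemma}
Let $X$ be a Stein space with a Whitney stratification $\cS$, let $A\subset X$
be a closed subvariety, and let $\rho$ be a strongly plurisubharmonic exhaustion
function on $X$. Let $f$ be a family which is holomorphic near
$K=\{\rho\le a\}$.

Given $C>a$ and a continuous function $\e>0$, there are numbers $C<b<c$, a
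smooth convex function $\chi$ with $\chi(t)=t$ for $t\le C$, and a strongly
plurisubharmonic exhaustion function $\rho'\ge\rho$ on $X$, such that the
following hold for $L=\{\rho\le b\}$ and $W=\{\rho'\le\chi(b)\}$:
\begin{itemize}
\item[(i)] $\rho'=\rho$ on $K$, and $\rho'=\chi\circ\rho$ near
$A\cup\{\rho\ge c\}$;
\item[(ii)] $\rho$ has no critical values in $[b,c]$, and $\rho'$ has none in
$[\chi(b),\chi(c)]$;
\item[(iii)] there is a compactly supported stratified isotopy $\Psi_t$ of
homeomorphisms of $X$, fixed near $A\cup K$, with $\Psi_1(L)=W$;
\item[(iv)] $f$ admits an $\e$-deformation over $K$ to a family which is
holomorphic near $W$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1: an ambient manifold.} The Stein space $\{\rho<C+3\}$ has bounded
embedding dimension, so it embeds as the zero set of a holomorphic map
$e\colon\C^N\to\C^l$ \cite{Na}. By Richberg's theorem (\cite{Ri}; see also
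\cite{De}), $\rho$ extends to a strongly plurisubharmonic function on a
neighborhood of this subvariety. Take a relatively compact neighborhood $U$ of
$X\cap\{\rho\le C+2\}$ in the domain of the extension. After adding a large
multiple of $|e|^2$ we have $\rho>C+2$ on $bU$. Let $M=U\cap\{\rho<C+2\}$.
Composing $\rho$ with a convex function which is the identity on
$(-\infty,C+1]$ and blows up at $C+2$, we obtain a strongly plurisubharmonic
exhaustion function of $M$.

We shall take $c<C+1$, and all deformations will have compact support in
$X\cap M$. The function $\rho'$ then extends to the original space as
$\chi\circ\rho$. We may therefore assume that $X$ is a closed subvariety of a
Stein manifold $M$ with the exhaustion function $\rho$. In steps 2--4, sublevel
sets are taken in $M$.

{\em Step 2: a flag of subvarieties.} There are a Whitney stratification
$\cS^*$ refining $\cS$, closed subvarieties
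$$
 A=X_0\subset X_1\subset\cdots\subset X_m=X
$$
which are unions of strata of $\cS^*$, and functions $g_i\in\cO(M)$, such that
$X_{i-1}=X_i\cap\{g_i=0\}$ and $\Sigma_i=X_i\bs X_{i-1}$ is a manifold whose
components are strata.

To see this, first refine $\cS$ so that $A$ is a union of strata \cite{Wh}.
If $X\ne A$, let $d$ be the largest dimension of a stratum outside $A$.
By Cartan's theorem there is a $g\in\cO(M)$ which vanishes on $A$ and on all
strata of dimension $<d$, but does not vanish identically on any
$d$-dimensional stratum outside $A$. Choose a Whitney stratification of
$X'=X\cap\{g=0\}$ which refines the induced partition. Together with the
components of $X\bs X'$ it forms a Whitney stratification of $X$, since
Whitney's conditions persist when the lower stratum of a pair is subdivided.
As $\dim(X'\bs A)<d$, we conclude by repeating this with $X'$.

In steps 3 and 4, critical points refer to $\cS^*$. Fix an interval
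$[b_0,c]\subset(C,C+1)$, with $b_0<c$, containing no critical values of $\rho$.

{\em Step 3: admissible pairs.} Let $\tau$ be a strongly plurisubharmonic
exhaustion function on $M$ and let $s\in\R$. We call the pair $(\tau,s)$
{\em admissible} if
\begin{itemize}
\item[(A1)] $\tau\ge\rho$, with equality on $\{\rho\le a\}$;
\item[(A2)] $\tau=\chi\circ\rho$ near $A\cup\{\rho\ge c\}$, where $\chi$ is
smooth and convex, $\chi(t)=t$ for $t\le b_0$, and $b_0\le s<\chi(c)$;
\item[(A3)] the current family is holomorphic near $X\cap\{\tau\le s\}$.
\end{itemize}
Here the current family is the result of the deformations made so far. There
will be finitely many of them, and the $n$-th will be a $2^{-n}\e$-deformation
over $K$. By the maximum principle, $\{\tau\le\chi(c)\}=\{\rho\le c\}$.
An admissible pair remains admissible when $s$ is slightly increased.
We say that it {\em clears} $X_i$ if $\tau$ has no critical points on
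$X_i\cap\{s\le\tau\le\chi(c)\}$. By (A2) and the choice of $[b_0,c]$, every
admissible pair clears $X_0=A$.

We construct a first admissible pair. Let $\Theta$ be the sum of the squared
moduli of finitely many functions in $\cO(M)$ with common zero set $A$, scaled
so that $\Theta\le1$ on $\{\rho\le a\}$. For $\lambda>0$ the function
$\Theta e^{\lambda(\rho-a)}$ is plurisubharmonic, since its logarithm is. Hence
$$
 \rho_\lambda=\rho+\kappa\bigl(\Theta e^{\lambda(\rho-a)}\bigr)
$$
is strongly plurisubharmonic. It equals $\rho$ on $\{\rho\le a\}$ and near $A$.
As $\lambda\to\infty$, the sets $X\cap\{\rho_\lambda\le b_0\}$ decrease to
$S=K\cup(A\cap\{\rho\le b_0\})$, which is therefore $\cO(M)$-convex. By lemma
\ref{Lapprox} (a) we make the family holomorphic near $S$. We then fix
$\lambda$ so large that it is holomorphic near $X\cap\{\rho_\lambda\le b_0\}$.

Choose a smooth convex function $\chi_1$ with $\chi_1(t)=t-1$ for $t\le b_0$
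and $\chi_1\circ\rho\ge\rho_\lambda+1$ near $\{\rho\ge c\}$. Set
$\tau=\rmax(\rho_\lambda,\chi_1\circ\rho)$. Then
$\{\tau\le b_0\}=\{\rho_\lambda\le b_0\}$, and $(\tau,b_0)$ is admissible with
$\chi(t)=\rmax(t,\chi_1(t))$.

{\em Step 4: clearing the strata.} Suppose that an admissible pair $(\tau,s)$
clears $X_{i-1}$. We shall find one which clears $X_i$.

Increase $s$ slightly to a regular value. The critical points of $\tau$ in
$X_i\cap\{s\le\tau\le\chi(c)\}$ then form a compact subset of
$\Sigma_i\cap\{s<\tau<\chi(c)\}$. Add to $\tau$ a small generic nonnegative
function with compact support in $\{s<\tau<\chi(c)\}\bs X_{i-1}$, so that these
critical points become nondegenerate. The pair is still admissible and clears
$X_{i-1}$. Let $k$ be the number of these critical points. If $k=0$ we are done,
so it suffices to show that $k$ can be decreased while keeping the other
properties.

Increasing $s$ slightly if necessary, choose $s'>s$ such that $[s,s']$ contains
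no critical values and the family is holomorphic near $X\cap\{\tau\le s'\}$.
Apply lemma \ref{Lavoid} to $X_i$, $g_i$, $\tau$ and the levels $s<s'<\chi(c)$.
It gives a new admissible pair, again denoted by $(\tau,s)$, which clears
$X_{i-1}$ and has the same $k$. Now one of the $k$ critical points, say $o$, has
a stable disc $\Delta\subset\Sigma_i$ at the level $s$.

Apply lemma \ref{Ldisc} to $\tau$ and $\Delta$, with a neighborhood $U$ which
misses $X_{i-1}\cup\{\rho\ge c\}$, to get functions $\tau_\lambda$. Fix a number
$s''$ with $\tau(o)<s''<\chi(c)$. As $\lambda\to\infty$, the sets
$X\cap\{\tau_\lambda\le s''\}$ decrease to
$$
 S=\bigl(X\cap\{\tau\le s\}\bigr)\cup\Delta ,
$$
so $S$ is $\cO(M)$-convex. Since $\Delta$ is totally real and misses $A$, lemma
\ref{Lapprox} (b) makes the family holomorphic near $S$. For large $\lambda$ the
pair $(\tau_\lambda,s'')$ is then admissible, with $\chi$ replaced by
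$\chi_\lambda\circ\chi$.

Near $X_{i-1}$ we have $\tau_\lambda=\chi_\lambda\circ\tau$, and
$\{\tau_\lambda\ge s''\}\subset\{\tau>s\}$. Hence the new pair clears $X_{i-1}$.
The critical points on $\Sigma_i$ are unchanged, those which we count remain
nondegenerate, and $o$ now lies below the level $s''$. Thus $k$ has decreased.
Critical points which may have appeared on $X\bs X_i$ play no role until the
higher strata are treated.

After finitely many steps we have an admissible pair $(\tau,s)$ which clears
$X_m=X$. Set $\rho'=\tau|_X$ and $b=\chi^{-1}(s)\in[b_0,c)$. A point which is
not critical for $\cS^*$ is not critical for $\cS$, so (i), (ii) and (iv) hold.

{\em Step 5: the isotopy.} A vector field on a stratified subvariety of $\C^N$
is {\em rugose} if it is smooth on and tangent to each stratum, and every point
$x_0$ has a neighborhood in which $|V(x)-V(y)|\le C'|x-y|$ whenever $x$ lies on
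the stratum of $x_0$. Such fields are continuous. They can be patched by smooth
partitions of unity and divided by a nonvanishing derivative $V\rho$.
Complex Whitney stratifications satisfy Verdier's condition (w) \cite{Te}.
Hence, by \cite[\S 4]{Ve}, every vector tangent to a stratum extends to a rugose
field, and a compactly supported rugose field has a continuous flow preserving
the strata. By Gronwall's inequality, these flow lines are its only integral
curves in $X$.

The function $\sigma=\chi^{-1}\circ\rho'$ equals $\rho$ on $K$ and near
$A\cup\{\rho\ge c\}$. We have $W=\{\sigma\le b\}$ and
$\{\sigma\le c\}=\{\rho\le c\}$. Choose a cut-off function $\theta$ on $\R$,
equal to $1$ on $[b,c]$, whose support lies in $(a,\infty)$ and contains no
$\cS^*$-critical values of $\rho$ or $\sigma$. Let $U\subset X$ be an open
neighborhood of $A$ such that $\sigma=\rho$ near $\overline U$.

There is an $\cS^*$-rugose field $V_1^*$ with $V_1^*\rho=1$ near
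$\rho^{-1}(\operatorname{supp}\theta)$. The flow of $V^*=\theta(\rho)V_1^*$
preserves $A$. Since $V_1^*$ is continuous and tangent to the strata of $\cS$,
a partition of unity approximates it uniformly by $\cS$-rugose fields $V_1$,
which we normalize by $V_1\rho=1$. Let $\varphi_t$ be the flow of
$V=\theta(\rho)V_1$. By the Arzel\`a--Ascoli theorem and the uniqueness of
integral curves, $\varphi_t$ tends uniformly to the flow of $V^*$ as
$V_1\to V_1^*$. So we can fix $V$ such that $\varphi_t(A)\subset U$ for
$0\le t\le c-b$.

Patching $V$ with a similar field for $\sigma$, we get an $\cS$-rugose field
$V'$ which equals $V$ on $U$, satisfies $V'\sigma=\theta(\sigma)$, and vanishes
where $\theta(\sigma)=0$. Let $\varphi'_t$ be its flow, and set
$$
 \Psi_t=\varphi'_{-t(c-b)}\circ\varphi_{t(c-b)},\qquad t\in[0,1].
$$
Both fields have compact support and vanish near $K$. A $V$-trajectory starting
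near $A$ stays in $U$, where $V'=V$, so $\Psi_t$ is the identity near $A$.
Finally, $\varphi_{c-b}$ maps $L$ onto $\{\rho\le c\}=\{\sigma\le c\}$, and
$\varphi'_{-(c-b)}$ maps this set onto $W$. This proves (iii).
\end{proof}

\section{Proof of theorems \ref{Tmain1} and \ref{Tmain2}}
Both theorems follow from the next one by taking $K=Q=\emptyset$ and letting $P$
be a point.

\begin{theorem}
\label{Tgeneral}
Let $X$ be a reduced Stein space with a Whitney stratification, $A\subset X$ a
closed complex subvariety, and $K\subset X$ a compact $\cO(X)$-convex set. Let
$Q\subset P$ be compact Hausdorff spaces and $Y$ a complex manifold. Assume that
$f\colon P\times X\to Y$ is continuous, that all $f_p$ are holomorphic on $A$
and on a fixed neighborhood of $K$, and that $f_p$ is holomorphic on $X$ for
$p\in Q$.

For every continuous function $\e>0$ on $X$ there exist a Stein Runge domain
$\Omega\supset A\cup K$, a stratified isotopy $h_t$ of $X$, and a homotopy
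$f^t\colon P\times X\to Y$ $(t\in[0,1])$ with $f^0=f$, satisfying the following:
\begin{itemize}
\item[(i)] the isotopy is fixed on a neighborhood of $A\cup K$, $h_t(X)=X$ for
$t<1$, and $h_1(X)=\Omega$;
\item[(ii)] the homotopy is fixed on $(P\times A)\cup(Q\times X)$, and all
$f^t_p$ are holomorphic on one neighborhood of $K$;
\item[(iii)] $d_Y(f^t_p(x),f_p(x))<\e(x)$ for all $t$, $p$ and $x$;
\item[(iv)] $f^1_p$ is holomorphic on $\Omega$ for every $p\in P$.
\end{itemize}
If $(X,J)$ is a manifold with the trivial stratification, then $J_t=h_t^*J$ is a
Stein homotopy.
\end{theorem}

\begin{proof}
Choose a strongly plurisubharmonic exhaustion function $\rho_0$ such that
$\rho_0<0$ on $K$ and $f$ is holomorphic near $W_0=\{\rho_0\le0\}$. Set $a_0=0$.
For $j=1,2,\ldots$ we apply lemma \ref{Mainlemma} to $\rho_{j-1}$, the set
$W_{j-1}=\{\rho_{j-1}\le a_{j-1}\}$ and the current family, with the error
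$2^{-j-1}\e$. We obtain numbers $b_j<c_j$ and $a_j=\chi_j(b_j)$, a function
$\rho_j$, an isotopy $\Psi^j_t$, and a new family which is holomorphic near
$$
 W_j=\{\rho_j\le a_j\}=\Psi^j_1(L_j),\qquad\text{where } L_j=\{\rho_{j-1}\le b_j\}.
$$
We take the constant $C>\max(j,a_{j-1})$ in the lemma so large that the interior
of $L_j$ contains $\{\rho_0\le j\}$, the sets $\{\rho_{i-1}\le c_i\}$ for $i<j$,
and the supports of the earlier isotopies.

The sets $W_j$ are $\cO(X)$-convex, and $W_{j-1}\subset\operatorname{Int}W_j$.
Hence $\Omega=\bigcup_jW_j$ is a Stein Runge domain.

Let $t_j=1-2^{-j}$, and let $s_j\colon[t_{j-1},t_j]\to[0,1]$ be smooth, equal to
$0$ near $t_{j-1}$ and to $1$ near $t_j$. Define $h_0=id_X$ and
$$
 h_t=\Psi^j_{s_j(t)}\circ h_{t_{j-1}},\qquad t\in[t_{j-1},t_j].
$$
Since $h_{t_{j-1}}$ is supported in $L_j$, we have $h_{t_j}(L_j)=W_j$. The later
isotopies fix $W_j$, so $h_t=h_{t_j}$ on $L_j$ for $t\ge t_j$. As the interiors
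of the $L_j$ exhaust $X$, the family $h_t$ extends to a stratified isotopy on
$[0,1]$ with $h_1(X)=\Omega$. A point of $(A\cup K)\cap\operatorname{Int}L_j$
has a neighborhood in $L_j$ which is fixed by $\Psi^1,\dots,\Psi^j$, and hence
by all $h_t$. This proves (i), and it shows that $A\cup K\subset\Omega$.

Run the $j$-th deformation of the family during $[t_{j-1},t_j]$. The errors are
summable and $d_Y$ is complete, so the resulting homotopy extends continuously
to $t=1$ and satisfies (ii) and (iii). On $\operatorname{Int}W_j$ the map
$f^1_p$ is a locally uniform limit of holomorphic maps, which gives (iv).

Assume now that $X$ is a manifold with the trivial stratification. For
$t\in[t_{j-1},t_j]$ set
$$
 \psi_t=(1-s_j(t))\rho_{j-1}+s_j(t)\rho_j,\qquad \phi_t=\psi_t\circ h_t .
$$
Then $\phi_t$ is a strongly $J_t$-plurisubharmonic exhaustion function.
For $t_j\le t<1$ we have $\psi_t=\rho_j$ on $W_j$ and $\psi_t>a_j$ off $W_j$.
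So for these $t$ the function $\phi_t$ is independent of $t$ on $L_j$ and
exceeds $a_j>j$ off $L_j$. It follows that the family extends smoothly to $t=1$,
that $\phi_1$ is an exhaustion function, and that $a_j$ is a regular value of
$\phi_t$ for all $t\in[t_j,1]$.

Near $\{\rho_{j-1}\ge c_j\}$, each of $\rho_0,\dots,\rho_j$ is a function of
$\rho_0$ with positive derivative. By the maximum principle,
$\Gamma_j=\{\rho_{j-1}=c_j\}$ is therefore a full, regular level set of $\psi_t$
for $t\le t_j$. Let $\gamma_j(t)$ be the value of $\psi_t$ on $\Gamma_j$ until
shortly before $t_j$, when $\psi_t$ already equals $\rho_j$. Then let it
decrease smoothly from $\chi_j(c_j)$ to $a_j$, and put $\gamma_j(t)=a_j$ for
$t\ge t_j$. By lemma \ref{Mainlemma} (ii), $\gamma_j(t)$ is always a regular
value of $\phi_t$. The corresponding sublevel sets are nested, so
$j<\gamma_j(t)<\gamma_{j+1}(t)$. Thus $J_t$ is a Stein homotopy.
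\end{proof}

{\em Proof of theorems \ref{Tmain1} and \ref{Tmain2}.}
Set $h=h_1$, $\wt f=f^1|_\Omega$ and $f_t=f^t\circ h_t$. Then $f_t$ is a
homotopy from $f$ to $\wt f\circ h$ which is fixed on $A$, and theorem
\ref{Tmain2} follows. If $X$ is a manifold with the trivial stratification, then
$J_t=h_t^*J$ equals $J$ near $A$, and $h\colon(X,J_1)\to(\Omega,J)$ is
biholomorphic. Hence $f_1$ is $J_1$-holomorphic, which proves theorem
\ref{Tmain1}. \qed

\section{The case $\dim_\C X=2$ and examples}
In \cite{FS2} the Stein structure serves only to give a handle decomposition of
the pair $(X,A)$. The cores of the handles are made totally real afterwards.
On a surface this meets a framing obstruction, which is circumvented there by
Gompf's use of Casson handles \cite{Go}. In our proof each core is a stable disc
of a global plurisubharmonic function, so it is embedded, totally real and
correctly attached from the start. Consequently the homeomorphism in
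\cite[Theorem 4.1]{FS2} can be chosen a diffeomorphism. The Stein hypothesis
cannot be replaced here by a condition on handles. Indeed,
$\C\mathbb P^1\times\C$ has no handles of index $>2$, but it is not
diffeomorphic to any Stein surface (see \cite[\S 4]{FS2}).

The domain $\Omega$ must depend on $f$, as is seen from maps between annuli
\cite[\S 1]{FS1}. We end with two further limits of theorem \ref{Tmain2}.

\begin{example}
{\em The target cannot be singular.} The nodal cubic $Y=\{y^2=x^2(x+1)\}$ is
homotopy equivalent to a circle. Let $f\colon\C^*\to Y$ be a homotopy
equivalence. Every holomorphic map from a Riemann surface to $Y$ lifts to the
normalization $\C$ and is therefore null-homotopic. So the conclusion of theorem
\ref{Tmain2} fails for $X=\C^*$ and $A=\emptyset$.
\end{example}

\begin{example}
{\em The homeomorphism cannot be $\cC^1$ across the singularities.} We use
Whitney's family of four lines with varying cross ratio. Let $D$ be a round
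annulus of finite modulus in the upper half-plane, and let
$$
 X=\{(x,y,t)\in\C^2\times D\colon xy(x-y)(x-ty)=0\}.
$$
Stratify $X$ by the axis $\{0\}\times D$ and the four components of its
complement. Take $A=\emptyset$, $Y=D$ and $f(x,y,t)=\varphi(t)$, where
$\varphi\colon D\to D$ is continuous of degree $2$.

Suppose that $h$ in theorem \ref{Tmain2} is locally the restriction of a
$\cC^1$ diffeomorphism between domains in $\C^3$, and write
$h(0,0,t)=(0,0,t')$. Its differential induces a real linear automorphism of
$\C^2$ which preserves the lines $x=0$, $y=0$ and $x=y$, and which takes $x=ty$
to $x=t'y$. Such a map has the form $(x,y)\mapsto(\Lambda x,\Lambda y)$ with
$\Lambda(ty)=t'\Lambda(y)$. Comparing eigenvalues gives $t'\in\{t,\bar t\}$, so
$t'=t$. Thus $h$ fixes the axis, and $\wt f$ restricts on it to a holomorphic
map $D\to D$ of degree $2$. This contradicts the Schwarz--Pick lemma.
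\end{example}

\end{document}
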